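\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\normal}{\mathcal{N}(0,1)}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\btau}{\boldsymbol{\tau}}

\title{Short proofs for sample-based convexity testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sample-based convexity tester sees independent standard Gaussian points of $\R^n$, each labeled by membership in an unknown set, and must decide whether the set is convex or $\eps$-far from convex. Chen, Freilich, Servedio and Sun showed that, for small constant $\eps$, this takes $2^{\tilde\Theta(n)}$ samples with one-sided error and $2^{\tilde\Theta(\sqrt n)}$ samples with two-sided error.

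We give short, self-contained proofs of all four of their bounds. The main simplification is in the two-sided lower bound, whose proof now uses no tail estimate, no spherical cap estimate and no Chernoff bound. The upper bounds are proved without appeal to Gaussian surface area or to a learning theorem.
\end{abstract}

\section{Introduction}

Property testing asks how much of an object one must see in order to tell whether it has a property or is far from having it. In the sample-based model \cite{GGR98}, the tester does not choose what it sees. Chen, Freilich, Servedio and Sun \cite{CFSS17} studied convexity in this model, with both the samples and the distance between sets governed by the Gaussian distribution $\normal^n$. They determined the sample complexity up to a logarithmic factor in the exponent.

Most of their work goes into the two-sided lower bound. Its proof estimates spherical caps and their intersections, defines typical sample sequences, and couples two labelings through a random matrix that is revealed row by row. Their upper bounds rest on Ball's surface area theorem \cite{Bal93}, John's ellipsoid theorem, and the learning algorithm of \cite{KOS08}. This paper shows that none of these tools is needed.

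\subsection{Our results}

We reprove the four theorems of \cite{CFSS17}, keeping their numbering. Throughout, $n\ge2$, $0<\eps\le 1/2$, and all testers are sample-based. (No set is more than $1/2$-far from convex.)

\begin{theorem}[One-sided lower bound]\label{thm:1lb}
For every $\eps<1/2$, a one-sided $\eps$-tester for convexity needs at least $2^{n/4-1}$ samples.
\end{theorem}

\begin{theorem}[One-sided upper bound]\label{thm:1ub}
For every $\eps$, convexity has a one-sided $\eps$-tester with sample complexity $(n/\eps)^{O(n)}$.
\end{theorem}

\begin{theorem}[Two-sided lower bound]\label{thm:2lb}
For every $\eps\le1/256$, a two-sided $\eps$-tester for convexity needs $2^{\Omega(\sqrt n)}$ samples.
\end{theorem}

\begin{theorem}[Two-sided upper bound]\label{thm:2ub}
For every $\eps$, convexity has a two-sided $\eps$-tester with sample complexity $n^{O(\sqrt n/\eps^2)}$.
\end{theorem}

The proofs are in Sections~\ref{sec:1lb}, \ref{sec:1ub}, \ref{sec:2lb} and~\ref{sec:2ub}, respectively. The proof of Theorem~\ref{thm:2lb} can be read directly after Section~\ref{sec:prelim}. Small changes to the arguments also strengthen both lower bounds, as shown in Table~\ref{tab}. In particular, the one-sided sample complexity is $(n/\eps)^{\Theta(n)}$ for $\eps\le1/5$ and large $n$. We keep these refinements in Appendix~\ref{app}.

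\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|l|}
\hline
Model & Upper bound & Lower bound & Lower bound in Appendix~\ref{app}\\ \hline\hline
One-sided & $(n/\eps)^{O(n)}$ & $2^{\Omega(n)}$ for $\eps<1/2$ & $(n/\eps)^{\Omega(n)}$ for $\eps\le1/5$\\ \hline
Two-sided & $n^{O(\sqrt n/\eps^2)}$ & $2^{\Omega(\sqrt n)}$ for $\eps\le1/256$ & $2^{\Omega(\min\{\sqrt n/\eps,\,n\})}$ for $\eps\le1/256$\\ \hline
\end{tabular}
\caption{The bounds proved in this paper.}\label{tab}
\end{table}

\subsection{Related work}

\paragraph{Lower bounds.}
The hard convex sets in \cite{CFSS17} are intersections of random halfspaces, following Nazarov \cite{Naz03} and Klivans, O'Donnell and Servedio \cite{KOS08}. Two later papers are the closest to our proof of Theorem~\ref{thm:2lb}.

Black, Blais and Harms \cite{BBH24} prove a $3^{\Omega(\sqrt n)}$ bound on the domain $\{0,\pm1\}^n$. They attach a coin to each term of a random DNF and observe that the tester learns nothing until two samples hit the same term. Black \cite{Bla24} argues similarly for monotonicity. We borrow this birthday argument.

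Chen, De, Nadimpalli, Servedio and Waingarten \cite{CDNSW24} prove query lower bounds in Gaussian space. They place Nazarov's body in a subspace and create non-convexity in orthogonal directions, above the points that violate exactly one halfspace. We borrow this use of a spare coordinate.

The simplest route to Theorem~\ref{thm:2lb} that we can see in earlier work is to combine these two arguments. It would still need a tail analysis of Nazarov's body and, with the random labels of \cite{BBH24}, a probabilistic proof of distance to convexity. Our proof needs neither. Our random halfspaces have power-law offsets, as in the Poisson hyperplane processes with a distance exponent studied in stochastic geometry \cite{HH12}. We are not aware of an earlier use of that distribution in testing.

\paragraph{Upper bounds.}
Harms and Yoshida \cite{HY22} simplified Theorem~\ref{thm:1ub} and extended it to product distributions, with $O((6n/\eps)^n)$ samples. They use a grid of nearly equiprobable cells and count the cells on which a convex set is non-constant. Lemma~\ref{lem:cells} is a form of their count, and Section~\ref{sec:1ub} is a condensed variant of the grid arguments in \cite{CFSS17,HY22}.

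The noise sensitivity bound in Lemma~\ref{lem:noise} is known up to the constant. In \cite{KOS08} it is deduced from Ball's theorem \cite{Bal93} and an inequality of Ledoux \cite{Led94}, and then used to approximate convex sets by polynomials. Our direct proof combines the rotation of a Gaussian pair, which Kane \cite{Kan09} used for polynomial threshold functions, with a return-time argument in the style of Kac \cite{Kac47}. Selecting a hypothesis from a small cover is standard \cite{BI91}.

\subsection{Our techniques}

\paragraph{Two-sided lower bound.}
Fix some halfspaces and give each one a coin. In a yes-instance, the coin decides whether the halfspace is deleted. In a no-instance, it decides which of two complementary stripe patterns is deleted from the halfspace. Every yes-instance is visibly convex, every no-instance is far from convex, and the labels have exactly the same distribution until two samples share a halfspace.

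We then need halfspaces that rarely contain two samples, yet cover a constant fraction of space exactly once. We randomize the offset so that the probability of covering $x$ is exactly proportional to $\|x\|^{2k}$ inside a ball, where $k\approx\sqrt n$. This function is nearly constant on the typical shell, which gives the unique coverage. A halfspace that contains two samples also contains their midpoint, which is distributed as a sample shrunk by $\sqrt2$. By homogeneity, such a point is $2^k$ times less likely to be covered.

\paragraph{One-sided lower bound.}
We keep the idea of \cite{CFSS17}, which is to separate each sample from the others in its own direction. One Gaussian integral replaces their case analysis.

\paragraph{Structural results and upper bounds.}
Both structural lemmas come from the fact that a convex set meets a line in an interval. The first implies that the hull of the positive samples contains nearly all of \emph{any} target set, which gives the one-sided tester. The second implies that convex sets lie near a space of low dimension. They therefore have a small cover, which gives the two-sided tester.

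\section{Preliminaries and Notation}\label{sec:prelim}

\paragraph{Notation.}
Random variables are in boldface. All sets are Lebesgue measurable and are identified with their indicator functions. We write $\Vol$ for standard Gaussian measure in the relevant dimension, $\Conv$ for convex hull, and $t_+$ for $\max\{t,0\}$. Intervals may be empty or unbounded.

\paragraph{Probability.}
Let $\bx\leftarrow\normal^n$. Since $\|\bx\|^2$ has mean $n$ and variance $2n$, Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\Pr\big[\,n-2\sqrt n\le\|\bx\|^2\le n+2\sqrt n\,\big]\ge1/2 .
\end{equation}
We also use the standard chi-squared formulas, for integers $k\ge1$ and reals $t\ge0$:
\begin{equation}\label{eq:mom}
\E\|\bx\|^{2k}=n(n+2)\cdots(n+2k-2)\le(n+2k)^k,
\qquad
\E\, e^{-t\|\bx\|^2}=(1+2t)^{-n/2}.
\end{equation}

\paragraph{Sample-based property testing.}
A set $S\subseteq\R^n$ is \emph{$\eps$-far from convex} if $\Vol(S\triangle C)\ge\eps$ for all convex $C$. An \emph{$\eps$-tester} receives independent pairs $(\bx,S(\bx))$ with $\bx\leftarrow\normal^n$. It must accept convex sets, and reject $\eps$-far sets, with probability at least $2/3$. A sample is \emph{positive} if its label is $1$ and \emph{negative} otherwise. As in \cite{CFSS17}, a \emph{one-sided} tester never rejects samples that are consistent with a convex set. So it can reject only when a negative sample lies in the convex hull of the positive ones.

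\paragraph{Stripes.}
Cut $\R$ into $2m$ consecutive intervals of equal Gaussian measure, and let $T_m$ be the union of the odd-numbered ones. This set also appears in \cite{CFSS17}.

\begin{lemma}\label{lem:stripes}
Every interval $I$ satisfies $|\Vol(I\cap T_m)-\Vol(I\setminus T_m)|\le\frac1{2m}$. Hence $T_m$ and its complement are both $(\frac12-\frac1{2m})$-far from convex.
\end{lemma}

\begin{proof}
For $I=(-\infty,t]$, the difference of the two volumes lies in $[0,\frac1{2m}]$. Subtracting two such differences gives the first claim. The second follows from $\Vol(I\triangle T)=\frac12+\Vol(I\setminus T)-\Vol(I\cap T)$, where $T$ is $T_m$ or its complement.
\end{proof}

\section{Two structural results}\label{sec:struct}

This section is needed only for the upper bounds.

\subsection{Rounding a convex set to a grid}

Cut $\R$ into $r$ \emph{grid intervals} of measure $1/r$ each. Their products partition $\R^n$ into $r^n$ \emph{cells}. Let $C^\square$ be the union of the cells that meet $C$.

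\begin{lemma}\label{lem:cells}
If $C\subseteq\R^n$ is convex, then $\Vol(C^\square\setminus C)\le2n/r$.
\end{lemma}

\begin{proof}
We round one coordinate at a time. Let $C_i$ be the set of $x$ for which some $y\in C$ has $y_j$ in the same grid interval as $x_j$ for all $j\le i$, and $y_j=x_j$ for all $j>i$. Then $C=C_0\subseteq\dots\subseteq C_n=C^\square$.

Fix all coordinates of $x$ except $x_i$. The values of $x_i$ that put $x$ in $C_{i-1}$ are the projection of a convex subset of $C$ to the $i$th axis, so they form an interval $I$. The values that put $x$ in $C_i$ form the union of the grid intervals meeting $I$. At most two of these are not contained in $I$. By Fubini's theorem, $\Vol(C_i\setminus C_{i-1})\le2/r$. Now sum over $i$.
\end{proof}

\subsection{Rotating a point out of a convex set}

Let $\bx,\bw\leftarrow\normal^n$ be independent, and put $\bx_s=\bx\cos s+\bw\sin s$. By rotation invariance, the law of the process $(\bx_s)_{s\in\R}$ is unchanged by shifts of $s$.

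\begin{lemma}\label{lem:noise}
If $C\subseteq\R^n$ is convex and $\theta>0$, then $\Pr[\bx_{-\theta}\in C,\ \bx\notin C]\le3n^{1/4}\theta$.
\end{lemma}

\begin{proof}
We may assume $\theta\le n^{-1/4}/3$. Let $m=\lfloor n^{-1/4}/\theta\rfloor$. After leaving $C$, the process either stays out for $m$ more steps of length $\theta$ or returns sooner.

\emph{Staying out.} Let $E_i$ be the event that $\bx_{(i-1)\theta}\in C$ and $\bx_{i\theta},\dots,\bx_{(i+m)\theta}\notin C$. The events $E_0,\dots,E_m$ are disjoint and equally likely. So $\Pr[E_0]\le1/(m+1)\le n^{1/4}\theta$.

\emph{Returning.} Suppose $\bx_{-\theta}\in C$ and $\bx\notin C$, but $E_0$ fails. Then $\bx_s\in C$ for some $0<s\le n^{-1/4}$. By convexity, $C$ contains
\[
\frac{\bx_{-\theta}\sin s+\bx_s\sin\theta}{\sin s+\sin\theta}=\lambda\bx,
\qquad\text{where}\quad
\lambda=\frac{\cos\theta\sin s+\cos s\sin\theta}{\sin s+\sin\theta}.
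\]
Since $0\le1-\cos t\le\sin^2t$ on $[0,1]$, we get $0\le1-\lambda\le\sin s\sin\theta\le\eta$, where $\eta=n^{-1/4}\theta\le1/3$.

The set $\{\rho>0:\rho\bx/\|\bx\|\in C\}$ is an interval, and its right endpoint $\beta$ depends only on the direction of $\bx$. As $\lambda\bx\in C$ and $\bx\notin C$, we have $(1-\eta)\|\bx\|\le\beta\le\|\bx\|$. So $\ln\|\bx\|$ lies in $[\ln\beta,\ln\beta+2\eta]$.

Now $\ln\|\bx\|$ is independent of the direction of $\bx$, and its density at $z$ is $2y^{n/2}e^{-y}/\Gamma(n/2)$ with $y=e^{2z}/2$. This is largest at $y=n/2$, where Stirling's bound $\Gamma(t)\ge\sqrt{2\pi/t}\,(t/e)^t$ shows that it is at most $\sqrt n$. So the second case has probability at most $2\eta\sqrt n=2n^{1/4}\theta$.
\end{proof}

\section{One-sided upper bound: Proof of Theorem~\ref{thm:1ub}}\label{sec:1ub}

Let $r=\lceil48n/\eps\rceil$ and $m=\lceil24r^n/\eps\rceil$. The tester draws $m+\lceil4/\eps\rceil=(n/\eps)^{O(n)}$ samples. It rejects exactly when a negative sample lies in the hull of the positive ones, so it is one-sided.

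Let $S$ be $\eps$-far from convex, and let $\bP$ be the hull of the positive points among the first $m$ samples. A point of $S\setminus\bP$ lies either in $\bP^\square\setminus\bP$ or in a cell that received none of these positive points. For a cell $Q$, put $\mu_Q=\Vol(S\cap Q)$. By Lemma~\ref{lem:cells} and the inequality $\mu(1-\mu)^m\le1/m$,
\[
\E\,\Vol(S\setminus\bP)\le\frac{2n}r+\sum_Q\mu_Q(1-\mu_Q)^m\le\frac{2n}r+\frac{r^n}m\le\frac\eps{12}.
\]
By Markov's inequality, $\Vol(S\setminus\bP)\le\eps/2$ with probability at least $5/6$. In that case $\Vol(\bP\setminus S)\ge\eps/2$, because $\bP$ is convex and $S$ is $\eps$-far. The remaining samples then all miss $\bP\setminus S$ with probability at most $e^{-2}<1/6$. So the tester rejects with probability at least $2/3$. \qed

\section{Two-sided lower bound}\label{sec:2lb}

\subsection{Proof plan}

Let $d=n-1$, and write points of $\R^n$ as $(x,t)$ with $x\in\R^d$ and $t\in\R$. For a list $\cH=(H_1,\dots,H_N)$ of halfspaces in $\R^d$, define
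\[
J(x)=\{j:x\in H_j\},\qquad
u(\cH)=\Vol\{x:|J(x)|=1\},\qquad
\kappa(\cH)=\sum_{j=1}^N\Vol(H_j)^2 .
\]
Thus $u$ is the volume covered exactly once. The quantity $\kappa$ bounds the probability that two independent Gaussian points share a halfspace.

\begin{lemma}\label{lem:reduce}
If $\eps\le u(\cH)/4$ and there is an $\eps$-tester with $q$ samples, then $q^2\kappa(\cH)\ge2/3$.
\end{lemma}

\begin{lemma}\label{lem:exist}
Let $d\ge64$ and $k=\lfloor\sqrt d/8\rfloor$. Some list $\cH$ has $u(\cH)\ge1/64$ and $\kappa(\cH)\le2^{5-k}$.
\end{lemma}

For $\eps\le1/256$, the two lemmas give $q\ge2^{k/2-3}=2^{\Omega(\sqrt n)}$, which is Theorem~\ref{thm:2lb}.

\subsection{The distributions: Proof of Lemma~\ref{lem:reduce}}

Let $T=T_2$, the union of the first and third quartiles of $\R$. For $b\in\{0,1\}^N$, define
\begin{align*}
Y_b&=\{(x,t): b_j=1\text{ for all }j\in J(x)\},\\
Z_b&=\{(x,t): b_j=T(t)\text{ for all }j\in J(x)\}.
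\end{align*}

\emph{Every $Y_b$ is convex.} It is the intersection of the halfspaces $(\R^d\setminus H_j)\times\R$ over all $j$ with $b_j=0$.

\emph{Every $Z_b$ is $\eps$-far from convex.} If $|J(x)|=1$, then $Z_b$ meets the line $\{x\}\times\R$ in $T$ or in its complement. A convex set meets this line in an interval, so by Lemma~\ref{lem:stripes} it disagrees with $Z_b$ on at least a quarter of the line's measure. Integrating over $x$ gives distance at least $u(\cH)/4\ge\eps$.

\emph{The two look alike.} Choose $\bb\in\{0,1\}^N$ uniformly. Fix sample points $(x^1,t^1),\dots,(x^q,t^q)$ for which $J(x^1),\dots,J(x^q)$ are pairwise disjoint. Under both $Y_{\bb}$ and $Z_{\bb}$, the labels are then independent, and the $i$th label is $1$ with probability $2^{-|J(x^i)|}$. So the tester behaves identically in the two cases. By a union bound, random sample points fail to have this disjointness with probability at most $\binom q2\kappa(\cH)$.

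The tester's acceptance probabilities on $Y_{\bb}$ and $Z_{\bb}$ differ by at least $1/3$. Hence $\binom q2\kappa(\cH)\ge1/3$. \qed

\subsection{The halfspaces: Proof of Lemma~\ref{lem:exist}}\label{sec:half}

Let $R^2=d+2\sqrt d$. Choose a unit vector $\bv\in\R^d$ and a number $\btau\in[0,1]$ uniformly and independently, and set
\[
\bH=\big\{x\in\R^d:\ \bv\cdot x>R\,\btau^{1/(2k)}\big\}.
\]
Let $a=\E[(\bv_1)_+^{2k}]$. We need to know only that $0<a\le1/2$. A point $x$ lies in $\bH$ exactly when $\btau<((\bv\cdot x)_+/R)^{2k}$. So by rotation invariance,
\begin{equation}\label{eq:hom}
p(x):=\Pr[x\in\bH]\le a\,(\|x\|/R)^{2k},\qquad\text{with equality if }\|x\|\le R .
\end{equation}
Let $\cH$ consist of $N=\lfloor1/(2a)\rfloor$ independent copies of $\bH$. Note that $1/4\le Na\le1/2$.

\emph{Unique coverage.} If $1/2\le(\|x\|/R)^{2k}\le1$, then $1/8\le Np(x)\le1/2$ by \eqref{eq:hom}, and so
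\begin{equation}\label{eq:unique}
\Pr\big[|J(x)|=1\big]=Np(x)\,(1-p(x))^{N-1}\ge Np(x)\,(1-Np(x))\ge1/16 .
\end{equation}
This applies whenever $d-2\sqrt d\le\|x\|^2\le R^2$, since then $(\|x\|/R)^{2k}\ge(1-4/\sqrt d)^k\ge1-4k/\sqrt d\ge1/2$. By \eqref{eq:cheb}, these points have measure at least $1/2$. Hence $\E\,u(\cH)\ge1/32$.

\emph{Collisions.} Let $\bx,\by\leftarrow\normal^d$ be independent. If both lie in $\bH$, then so does $(\bx+\by)/2$, which is distributed as $\bx/\sqrt2$. By \eqref{eq:hom} and \eqref{eq:mom},
\begin{equation}\label{eq:coll}
\E\,\kappa(\cH)=N\Pr[\bx,\by\in\bH]\le N\,\E\,p(\bx/\sqrt2)\le\frac{Na\,\E\|\bx\|^{2k}}{(2R^2)^k}\le\frac12\Big(\frac{d+2k}{2R^2}\Big)^k .
\end{equation}
Since $d+2k\le R^2$, this is at most $2^{-k-1}$.

Therefore $\E[u(\cH)-2^{k-5}\kappa(\cH)]\ge1/64$, and some outcome satisfies $u(\cH)-2^{k-5}\kappa(\cH)\ge1/64$. As $\kappa\ge0$ and $u\le1$, this outcome has both required properties. \qed

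\section{One-sided lower bound}\label{sec:1lb}

\begin{proof}[Proof of Theorem~\ref{thm:1lb}]
By Lemma~\ref{lem:stripes} and Fubini's theorem, $\R^{n-1}\times T_m$ is $\eps$-far from convex when $m$ is large enough. Run a one-sided tester with $q$ samples on this set. It can reject only if some sample $x$ lies in the hull of the others, and then another sample $y$ satisfies $x\cdot y\ge\|x\|^2$.

For independent $\bx,\by\leftarrow\normal^n$, condition on $\bx$ and use the bound $\Pr[\normal\ge t]\le e^{-t^2/2}$. With \eqref{eq:mom}, this gives
\[
\Pr\big[\bx\cdot\by\ge\|\bx\|^2\big]\le\E\,e^{-\|\bx\|^2/2}=2^{-n/2}.
\]
A union bound over ordered pairs of samples gives $q^2\,2^{-n/2}\ge2/3$.
\end{proof}

\section{Two-sided upper bound}\label{sec:2ub}

Theorem~\ref{thm:2ub} follows from the existence of a small cover.

\begin{lemma}\label{lem:cover}
There is a family $\cF$ of convex sets with $\ln|\cF|\le n^{O(\sqrt n/\eps^2)}$ such that every convex $C\subseteq\R^n$ has $\Vol(C\triangle F)\le\eps/4$ for some $F\in\cF$.
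\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:2ub} using Lemma~\ref{lem:cover}]
Fix such a family for the given $n$ and $\eps$. Draw $\lceil8\eps^{-2}\ln(6|\cF|)\rceil$ samples, and accept exactly when some $F\in\cF$ mislabels at most an $\eps/2$ fraction of them.

By Hoeffding's inequality and a union bound, with probability at least $2/3$ the fraction mislabeled by each $F$ is within $\eps/4$ of $\Vol(S\triangle F)$. Suppose this happens. If $S$ is convex, some fraction is at most $\eps/2$. If $S$ is $\eps$-far from convex, every fraction is at least $3\eps/4$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cover}}

We use the Hermite decomposition \cite[Chapter~11]{OD14}. Every $f\in L^2(\normal^n)$ is an orthogonal sum $\sum_{j\ge0}f^{=j}$, where $f^{\le D}=\sum_{j\le D}f^{=j}$ is the orthogonal projection of $f$ onto the polynomials of degree at most $D$. In the notation of Section~\ref{sec:struct},
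\[
\E[f(\bx_{-\theta})f(\bx)]=\sum_{j\ge0}(\cos\theta)^j\,\|f^{=j}\|_2^2 .
\]

Take $D=\lceil(576/\eps)^2\sqrt n\rceil$ and $\theta=D^{-1/2}$. For $j>D$ we have $(\cos\theta)^j\le e^{-j\theta^2/2}<2/3$. So for every convex $C$, Lemma~\ref{lem:noise} gives
\[
\tfrac13\,\|C-C^{\le D}\|_2^2\le\sum_{j\ge0}\big(1-(\cos\theta)^j\big)\|C^{=j}\|_2^2=\Pr[\bx_{-\theta}\in C,\ \bx\notin C]\le\frac{3n^{1/4}}{\sqrt D}\le\frac{\eps}{192}.
\]
That is, $\|C-C^{\le D}\|_2\le\sqrt\eps/8$.

Call a family of convex sets \emph{separated} if any two members satisfy $\Vol(C\triangle C')>\eps/4$, or equivalently $\|C-C'\|_2>\sqrt\eps/2$. The projections of the members are then more than $\sqrt\eps/4$ apart. They lie in the unit ball of a Euclidean space of dimension $M=\binom{n+D}{D}\le(n+1)^D$. Balls of radius $\sqrt\eps/8$ around them are disjoint, so comparing volumes shows that a separated family has at most $(1+8/\sqrt\eps)^M$ members. A separated family of maximum size is the required $\cF$. \qed

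\appendix

\section{Sharper lower bounds}\label{app}

Nothing above depends on this appendix. The idea is to work in a shell of measure about $\eps$, as Black \cite{Bla24} does for monotonicity. By \eqref{eq:cheb} and the pigeonhole principle, for all integers $d\ge4$ and $L\ge1$ there is an $R$ with $R^2\ge d-2\sqrt d$ such that
\begin{equation}\label{eq:shell}
A=\big\{x\in\R^d:\ R^2-4\sqrt d/L<\|x\|^2\le R^2\big\}
\quad\text{has}\quad\Vol(A)\ge\frac1{2L}.
\end{equation}

\begin{theorem}
For $n\ge4$ and $\eps\le1/5$, a one-sided $\eps$-tester needs at least $(\sqrt n/(55\eps))^{n/4}$ samples.
\end{theorem}

\begin{proof}
Apply \eqref{eq:shell} with $d=n$ and $L=\lfloor1/(5\eps)\rfloor$. Then $\Vol(A)\ge5\eps/2$, and $\Delta:=4\sqrt n/L\le40\eps\sqrt n$. For an integer $m\ge8/\eps$, let
\[
S=\{x:\|x\|^2\le R^2-\Delta\}\cup\{x\in A:x_n\in T_m\}.
\]
A line parallel to the last axis meets $A$ in at most two intervals. Let $K$ be one of them, and let $I\subseteq K$ be its intersection with a convex set. By Lemma~\ref{lem:stripes}, the convex set disagrees with $S$ inside $K$ on measure
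\[
\Vol(K\cap T_m)+\Vol(I\setminus T_m)-\Vol(I\cap T_m)\ge\Vol(K)/2-1/m .
\]
So the distance from $S$ to any convex set is at least $\Vol(A)/2-2/m\ge\eps$.

If a negative sample $x$ lies in the hull of the positive samples, then some positive $y$ has $x\cdot y\ge\|x\|^2$. Hence $\|x-y\|^2\le\|y\|^2-\|x\|^2\le\Delta$. For independent $\bx,\by\leftarrow\normal^n$, Markov's inequality and \eqref{eq:mom} give
\[
\Pr\big[\|\bx-\by\|^2\le\Delta\big]\le e^{n/2}\,\E\,e^{-n\|\bx-\by\|^2/(2\Delta)}=\Big(\frac e{1+2n/\Delta}\Big)^{n/2}\le\Big(\frac{55\eps}{\sqrt n}\Big)^{n/2}.
\]
So a one-sided tester with $q$ samples must have $\binom q2(55\eps/\sqrt n)^{n/2}\ge2/3$.
\end{proof}

\begin{theorem}
For $\eps\le1/256$, a two-sided $\eps$-tester needs $2^{\Omega(\min\{\sqrt n/\eps,\,n\})}$ samples.
\end{theorem}

\begin{proof}
Let $d=n-1\ge400$, $L=\lfloor\min\{1/(256\eps),\sqrt d\}\rfloor$ and $k=\lfloor L\sqrt d/16\rfloor$. Take $R$ and $A$ from \eqref{eq:shell}, so that $R^2\ge0.9d$. Draw $\cH$ as in Section~\ref{sec:half} with these values of $k$ and $R$. The derivations of \eqref{eq:unique} and \eqref{eq:coll} are valid for any $k\ge1$ and $R>0$.

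Every $x\in A$ satisfies $1\ge(\|x\|/R)^{2k}\ge1-4k\sqrt d/(LR^2)\ge1/2$, so \eqref{eq:unique} gives $\E\,u(\cH)\ge1/(32L)$. Since $d+2k\le9d/8$, \eqref{eq:coll} gives $\E\,\kappa(\cH)\le\frac12(5/8)^k$. Some outcome therefore satisfies
\[
u(\cH)-\frac{(8/5)^k}{32L}\,\kappa(\cH)\ge\frac1{64L}.
\]
It has $u(\cH)\ge4\eps$ and $\kappa(\cH)\le32L\,(5/8)^k$. By Lemma~\ref{lem:reduce}, a tester with $q$ samples has $q^2\ge(8/5)^k/(48L)$. Finally, $L\le16(k+1)$ and $k=\Omega(\min\{\sqrt n/\eps,n\})$.
\end{proof}

\end{document}
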